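# Table-top strain solitons in a hyperelastic rod: validity of the Gardner equation for the full equations of motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider long longitudinal waves in a circular hyperelastic rod whose quadratic nonlinearity is weak enough to be balanced by the cubic one. Garbuzov, Beltukov and Khusnutdinova derived a Gardner equation for this rod formally and observed a table-top soliton numerically. We prove that every rapidly decaying solution of the Gardner equation is followed by an exact solution of the full nonlinear problem on the whole Gardner time scale. For strains of order $\delta$, lengths of order $\delta^{-1}$ and times of order $\delta^{-3}$, the error is $O(\delta^2)$, and explicit corrections reduce it to $O(\delta^6)$. The result covers table-top solitons and their collisions, and it survives sufficiently small axisymmetric perturbations. We also find a reflected wave of order $\delta^5$, which unidirectional models miss.

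## 1. Introduction

The theory of strain solitons in rods goes back to Nariboli and Sedov [2] and to Ostrovsky and Sutin [3]. It was developed further in [4, 5], and systematic derivations of Korteweg–de Vries (KdV) and Boussinesq-type models were given in [6, 7]. Cubic nonlinearity was included in [8]. Garbuzov, Beltukov and Khusnutdinova [1] derived an extended KdV equation from fourth-order elasticity and transformed it into a Gardner equation. They noted that comparable quadratic and cubic terms, which table-top solitons require, lie outside the range of their expansion. Their evidence for such solitons is numerical. Related models have since been used for bores generated by fracture [9], for water waves of moderate amplitude [10] and for irregular elastic layers [11]. These studies also rest on formal expansions, computations or experiments.

Error estimates for long-wave models are known in other settings: for the KdV equation in water waves [12, 13], and for modified KdV equations in lattices whose force has no quadratic term [14, 15]. Rigorous dynamical results for thin elastic bodies [16, 17] concern plate and beam limits. We know of no earlier justification of a Gardner or modified KdV equation from three-dimensional elasticity.

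Here we give one, by taking the coefficient of quadratic nonlinearity to be of the same order $\delta$ as the strain. The difficulty is that only one combination of the quadratic terms is then small. The pulse changes the elasticity tensor at the rate $\delta^2$. The usual energy estimate therefore works up to times $\delta^{-2}$, and allows errors to grow by a factor $e^{C/\delta}$ before the Gardner dynamics takes place. Subtracting momentum from energy does not help, because the pulse is faster than shear waves and the difference is indefinite.

We overcome this by measuring the error differently in different frequency ranges. Linear modes whose phase velocity is close to the speed of the pulse are shown to fall behind it. For the other modes we use the frequency in the frame of the pulse, which is almost conserved. The general tools are borrowed: weighted energy identities [18, 19], positive commutators [20], and frequency-dependent multipliers with an exponential weight in time [21]. The main theorem is stated in Section 4 and proved in Sections 5–7.

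## 2. Problem formulation

We choose units in which the radius, the density and the Young modulus equal one. The rod is $\Omega=\mathbb R\times S$, where $S$ is the unit disc, with Lagrangian coordinates $(x,y)$. The axial unit vector is $\mathbf i$, the point $y$ is identified with the vector $(0,y)$, and $\langle\cdot\rangle$ is the mean over $S$.

As in [1], the energy is
$$
\begin{aligned}W(\nabla U)={}&\tfrac\lambda2(\operatorname{tr}\mathcal E)^2+\mu\operatorname{tr}\mathcal E^2+\tfrac A3\operatorname{tr}\mathcal E^3+B\operatorname{tr}\mathcal E\operatorname{tr}\mathcal E^2+\tfrac C3(\operatorname{tr}\mathcal E)^3\\&+D\operatorname{tr}\mathcal E\operatorname{tr}\mathcal E^3+F(\operatorname{tr}\mathcal E)^2\operatorname{tr}\mathcal E^2+G(\operatorname{tr}\mathcal E^2)^2+H(\operatorname{tr}\mathcal E)^4,\end{aligned}
$$
where $U$ is the displacement and $\mathcal E=\frac12(\nabla U+\nabla U^T+\nabla U^T\nabla U)$. With $P=W'$, the motion obeys
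$$
U_{tt}-\operatorname{div}P(\nabla U)=0\ \text{ in }\Omega,\qquad P(\nabla U)\,n=0\ \text{ on }\partial\Omega. \tag{1}
$$
Below, every equation containing the divergence of a stress includes the condition that this stress has zero traction on $\partial\Omega$.

All fields are axisymmetric and free of torsion, that is, $U(x,Qy)=\operatorname{diag}(1,Q)U(x,y)$ for $Q\in O(2)$. We fix the Poisson ratio $\nu\in(0,\frac12)$. The bar velocity is $1$, and it lies between the shear and dilatational speeds:
$$c_s^2=\mu<1<c_p^2=\lambda+2\mu .$$

The uniaxial stress–strain law is $e-\beta_1e^2-\beta_2e^3+O(e^4)$, with $\beta_1,\beta_2$ given in Appendix A. We let the seven higher moduli depend smoothly on a small parameter $\delta$, so that
$$
\beta_1=b\delta+O(\delta^2),\qquad b\in\mathbb R. \tag{2}
$$
From now on $\beta_2$ denotes its value at $\delta=0$. Put $J=\operatorname{diag}(1,-\nu,-\nu)$, $\mathbb A_0=W''(0)$, and $\mathbb A_1=W'''(0)[J]$ at $\delta=0$. Hooke's law and (2) give
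$$
\mathbb A_0J=\mathbf i\otimes\mathbf i,\qquad \mathbb A_1J:J=0 \tag{3}
$$
(see Appendix A).

On a piece of the rod of unit length, the mean of the skew part of an axisymmetric gradient is $O(2)$-invariant, hence zero. Korn's inequality on that piece therefore gives
$$
\int\mathbb A_0\nabla z:\nabla z\gtrsim\int|\nabla z|^2. \tag{4}
$$
The same holds on $\Omega$, and on $S$ for fields $\psi(y)e^{ikx}$, uniformly in $k$. Constants in $\lesssim$ and $O(\cdot)$ never depend on $\delta$. The symbols $\partial$ and $\partial^\alpha$ denote derivatives in $(t,x)$ only.

## 3. Boussinesq-type equation of arbitrary order

Let $\phi(x,t)$ be the mean axial displacement and $e=\phi_x$. Assign weight $1$ to $\delta$ and weight $1+|\alpha|$ to $\partial^\alpha e$.

**Lemma 1.** *For each $n\ge4$ there are polynomials $\mathcal U[e]$ and $\sigma[e]$ in $\delta$ and the $\partial^\alpha e$, the first with smooth $y$-dependent coefficients of zero mean, such that $U=\phi\mathbf i+\mathcal U[e]$ satisfies*
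$$
U_{tt}-\operatorname{div}\big(P(\nabla U)-r_2\big)=\big(\phi_{tt}-\partial_x\sigma[e]\big)\mathbf i+r_1. \tag{5}
$$
*The remainders $r_1,r_2$ have weight greater than $n$ and vanish where $e\equiv0$. Moreover,*
$$
\sigma[e]=e-\delta be^2-\beta_2e^3+\tfrac{\nu^2}2e_{tt}+(\text{weight}\ge4). \tag{6}
$$

*Proof.* Let a subscript $j$ denote the part of weight $j$. The term $\phi_{tt}\mathbf i$ cancels in (5), and we must solve
$$
\partial_t^2\mathcal U_{j-2}-\partial_xP_{j-1}\mathbf i-\operatorname{div}_yP_j=-\partial_x\sigma_{j-1}\mathbf i,\qquad P_jn=0, \tag{7}
$$
for $j=1,\dots,n$. Here $P_j=\mathbb A_0\nabla_y\mathcal U_j+$ known terms. For each monomial this is a Neumann problem on $S$. By (4), its axisymmetric kernel is spanned by $\mathbf i$. It is therefore solvable if $\sigma_{j-1}=\langle (P_{j-1})_{11}\rangle$, and the solution of zero mean is unique. We take for $r_2$ the part of $P$ of weight greater than $n$.

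The linear terms do not involve $\delta$. The first two are
$$
\mathcal U^{\rm lin}=-\nu e\,y+\tfrac\nu2e_x\big(|y|^2-\tfrac12\big)\mathbf i+\dots, \tag{8}
$$
with $P_1=e\,\mathbf i\otimes\mathbf i$ and $P_2^{\rm lin}=0$. Multiplying (7) for $j=3$ by $y$ and averaging gives $\langle (P_3)_{22}+(P_3)_{33}\rangle^{\rm lin}=\nu e_{tt}/2$. The mean axial strain has no part of weight three, so Hooke's law gives $\sigma_3^{\rm lin}=\nu^2e_{tt}/2$.

For constant $e$ the construction reproduces the uniaxial state, which gives the terms of (6) without derivatives. The only other monomials of weight at most three are $ee_x$ and $ee_t$. They are excluded by the symmetries $x\to-x$ and $t\to-t$. ∎

## 4. Gardner equation, solitons and the reflected wave

We introduce the variables
$$
X=\delta(x-t),\qquad T=\delta^3t,\qquad Y=\tfrac12\delta^3(x+t)=T+\tfrac12\delta^2X .
$$
Fix $T_0>0$. Call a function of $(X,T)$ *localised* if it is smooth in $T\in[-1,T_0+1]$ with values in the Schwartz space in $X$. Let $\theta(X)$ be smooth, equal to $1$ for $X\le-1$ and to $0$ for $X\ge0$. We seek
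$$
\phi=\sum_{j=0}^6\delta^j\big[\phi_j(X,T)+\theta(X)h_j(Y)\big], \tag{9}
$$
where the $\phi_j$ are localised, $h_0$ is constant, and each $h_j$ is constant near $\pm\infty$. Direct differentiation gives
$$
\phi_{tt}-\phi_{xx}=\sum_j\delta^j\big[-2\delta^4\big(\phi_{jXT}+\theta'h_j'(Y)\big)+\delta^6\phi_{jTT}\big]. \tag{10}
$$

Substitute (9) into $\phi_{tt}-\partial_x\sigma[e]$, taking $n=11$. In each term with a localised factor, such as a derivative of $\theta$, expand the $h_j(Y)$ about $Y=T$. Write $u_j=\phi_{jX}+\theta'h_j(T)$ and $u=u_0$. At order $\delta^4$ we obtain the Gardner equation
$$
u_T+\tfrac{\nu^2}4u_{XXX}-\tfrac12\big(bu^2+\beta_2u^3\big)_X=0. \tag{11}
$$
It agrees with the one in [1] to leading order under (2). At order $\delta^{4+j}$, $1\le j\le6$, we obtain
$$
u_{jT}+\tfrac{\nu^2}4u_{jXXX}-\tfrac12\big[(2bu+3\beta_2u^2)u_j\big]_X=s_j, \tag{12}
$$
where $s_j$ is localised and is determined by the earlier steps.

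Let $u$ be any localised solution of (11); all Schwartz initial data give one [18]. Equation (12) has a localised solution with $u_j(X,0)=0$, since the energy estimates for $X^i\partial_X^lu_j$ close by induction on $i$. We set
$$
h_j(T)=-\int_{\mathbb R}u_j\,dX,\qquad \phi_j=-\int_X^\infty u_j\,dX'-\theta h_j(T),
$$
and extend $h_j$ smoothly to $\mathbb R$. Then $\phi_j$ is localised, and $h_0$ is constant by (11). Finally we cut off each $\phi_j$ smoothly between $|X|=\frac12\delta^{-1}$ and $|X|=\delta^{-1}$, which changes it by $O(\delta^\infty)$. The approximate solution is
$$U_a=\phi\mathbf i+\mathcal U[\phi_x].$$

Three kinds of terms remain on the right of (5) or in $r_2$.

* Terms with a localised factor are $O(\delta^{11})$. Their space-time $L^2$ norm is $O(\delta^9)$.
* Terms without such a factor come from $\partial_x(\sigma-e)$, by (10). The corresponding part of $e$ is $\frac12\sum_{j\ge1}\delta^{j+3}\theta h_j'(Y)=O(\delta^4)$, and each derivative of $h_j$ gains $\delta^3$. By (6), these terms are $O(\delta^{12})$.
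* The remainders $r_1,r_2$ are $O(\delta^{12})$.

All of them are supported in $|x|\lesssim\delta^{-3}$, and their derivatives obey the same bounds. Hence, on $-1\le T\le T_0+1$,
$$
U_{a,tt}-\operatorname{div}\big(P(\nabla U_a)-g_a\big)=-f_a,\qquad \|f_a\|_{H^6}+\|g_a\|_{H^6}\lesssim\delta^9, \tag{13}
$$
where the norms are taken in space-time.

The functions $h_j$ describe a wave moving to the left. By (10), $s_1$ and $s_2-\frac12\phi_{0TT}$ are $X$-derivatives of localised functions. Also $\phi_{0T}=\frac12(bu^2+\beta_2u^3)-\frac{\nu^2}4u_{XX}$, and (11) conserves $\int u^2dX$. Integrating (12), we find for $-1\le T\le T_0+1$ that
$$
h_1'=0,\qquad h_2'=-\frac{\beta_2}4\frac d{dT}\int u^3dX=\frac{3\nu^2\beta_2}{16}\int u_X^3\,dX. \tag{14}
$$
A reflected wave restores the mass balance in a similar way for solitons in channels of varying depth [22]. Here the rod is uniform.

**Theorem.** *Let $0<\nu<\frac12$, let (2) hold, and let $u$ be a localised solution of (11). There is $\delta_0>0$ such that the following holds for $0<\delta\le\delta_0$.*

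*(a) Problem (1) has a smooth solution $U$ on $0\le t\le T_0\delta^{-3}$ with*
$$
\sup\big(|\nabla(U-U_a)|+|\partial_t(U-U_a)|\big)\lesssim\delta^6. \tag{15}
$$
*In particular, uniformly in the rod and on this time interval,*
$$
\nabla U=\delta u(X,T)J+O(\delta^2),\qquad U_t=-\delta u(X,T)\mathbf i+O(\delta^2).
$$

*(b) In the region $-t\le x\le t-\delta^{-2}$, the axial strain of this solution is*
$$
\mathbf i\cdot U_x=\frac{3\nu^2\beta_2}{32}\,\delta^5\int_{\mathbb R}u_X(X',Y)^3\,dX'+O(\delta^6).
$$

*(c) Let $U$ be any smooth axisymmetric, torsion-free solution of (1) on $-1\le t\le0$ such that $U-U_a$ has bounded support and norm at most $\delta^7$ in $H^7((-1,0)\times\Omega)$. Then $U$ extends smoothly up to $t=T_0\delta^{-3}$, and (15) holds with $\delta^4$ in place of $\delta^6$.*

For $b\ne0$, equation (11) has the solitons
$$
u=\frac{-6V/b}{1+\sqrt{1-9\beta_2V/b^2}\,\cosh\big(2\sqrt V(X-VT)/\nu\big)},\qquad V>0,\quad 9\beta_2V<b^2.
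$$
If $\beta_2>0$ and $V$ approaches $b^2/(9\beta_2)$, they develop an arbitrarily long plateau, with physical strain close to $-2\beta_1/(3\beta_2)$. The theorem applies to each of them and to multi-soliton solutions. For a single soliton the integral in (b) vanishes, but for a general asymmetric profile it does not.

## 5. Linear modes resonant with the pulse

For complex axisymmetric $\psi\in H^1(S)$, put
$$
\nabla_k\psi=ik\psi\otimes\mathbf i+\nabla_y\psi,\qquad |\psi|_k=\|\nabla_k\psi\|,\qquad a_k(\psi,\psi')=\int_S\mathbb A_0\nabla_k\psi:\overline{\nabla_k\psi'} .
$$
In this section $\|\cdot\|$ is the norm of $L^2(S)$. For the wave $\psi e^{i(kx-\omega t)}$ define
$$
d(\psi)=\sup_{|\psi'|_k\le1}\big|a_k(\psi,\psi')-\omega^2(\psi,\psi')\big|,\qquad
\mathcal Q(\psi)=\tfrac12\big(\omega^2\|\psi\|^2+a_k-\omega\,\partial_ka_k\big),
$$
where $a_k=a_k(\psi,\psi)$. The quantity $d$ measures how far the wave is from a free mode, and $\mathcal Q$ is its energy minus its energy flux.

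**Lemma 2.** *For every $k_0>0$ there are $\eta\in(0,\frac14)$ and $c_0,C_0>0$ such that*
$$
\mathcal Q(\psi)\ge c_0|\psi|_k^2-C_0\,d(\psi)^2
$$
*whenever $|k|\ge k_0$ and $\min(|\omega-k|,|\omega|)\le\eta|k|$.*

*Proof.* Otherwise there is a sequence with $|\psi|_k=1$, $d\to0$ and $\limsup\mathcal Q\le0$, along which $\omega/k$ tends to $0$ or to $1$. The limit $0$ contradicts (4). By conjugation we may take $k>0$. We pass to subsequences as needed.

*Bounded wavenumbers.* If $k$ converges, then $\psi$ converges in $L^2$ by compactness, and in $H^1$ by (4) and $d\to0$. The limit is a nonzero free mode with $\omega=k$.

For $c=\omega/k$ near $1$, put $p^2=1-c^2/c_p^2>0$ and $q^2=c^2/c_s^2-1$. Note that $q^2=1+2\nu>1$ at $c=1$. A mode is a combination of one dilatational and one shear Bessel solution. The first has nonzero shear traction, so the eigenspace is one-dimensional. The Pochhammer–Chree frequency equation [23] excludes $J_1(qk)=0$, and can be written as
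$$
\frac{(q^2-1)^2}{4p^2}\Phi_-(pk)-\Phi_+(qk)+\frac{q^2+1}2=0. \tag{16}
$$
Here, with $j_l$ the positive zeros of the Bessel function $J_1$,
$$
\Phi_-(r)=\frac{rI_0(r)}{I_1(r)}=2+\sum_l\frac{2r^2}{j_l^2+r^2},\qquad
\Phi_+(r)=\frac{rJ_0(r)}{J_1(r)}=2-\sum_l\frac{2r^2}{j_l^2-r^2}.
$$
The series show that $\Phi_-'>0$, $(\Phi_-/r^2)'<0$ and $\Phi_+'<0$. As $c$ increases, $p$ decreases and $q$ increases. So the left side of (16) has positive derivatives in both $k$ and $c$. Hence $dc/dk<0$ along the branch, and $\omega'(k)<1$ at our mode. Since $\partial_ka_k=2\omega\omega'\|\psi\|^2$ for a simple eigenvalue,
$$\mathcal Q=\omega^2(1-\omega')\|\psi\|^2>0,$$
a contradiction.

*Unbounded wavenumbers.* Let $k\to\infty$. As functions of $r=k(1-|y|)$, the axial and radial components of $k^{1/2}\psi$ converge weakly on bounded intervals to an element of $H^1(0,\infty)$. This limit solves the traction-free half-space problem with unit wavenumber and speed. The shear solutions of that problem oscillate in $r$, so the limit is a multiple of $\nabla e^{ix-pr}$. The condition of zero shear traction makes it vanish.

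By compactness there are $L\to\infty$, $L=o(k)$, such that the $L^2$ norm of $k\psi$ on the layer $r\le L$ tends to zero. Split $\psi=\psi^b+\psi^i$ with a smooth cutoff, so that $\psi^b$ is supported in this layer and $\psi^i$ in $r\ge L/2$. The cutoff has gradient $O(k/L)$, so $d\to0$ for both parts. Then $a_k(\psi^b,\psi^b)=\omega^2\|\psi^b\|^2+o(1)\to0$. By (4) we may replace $\psi$ by $\psi^i$.

For compactly supported fields,
$$a_k=\mu|\psi|_k^2+(\lambda+\mu)\|\operatorname{tr}\nabla_k\psi\|^2 .$$
Extend $\psi$ by zero to $\mathbb R^2$, and use its longitudinal part in Fourier space as the test function in $d$. This gives $(c_p^2-c^2)\|\operatorname{tr}\nabla_k\psi\|^2\le d\to0$. Therefore
$$a_k\to\mu,\qquad \omega^2\|\psi\|^2\to\mu,\qquad \omega\,\partial_ka_k=2\mu\omega k\|\psi\|^2+o(1)\to2\mu^2 .$$
Thus $\mathcal Q\to\mu(1-\mu)>0$, again a contradiction. ∎

## 6. Linear estimate on the Gardner time scale

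Now $\|\cdot\|$ is the norm of $L^2$ in space-time, with $t\in\mathbb R$, and $\|f\|_j=\sum_{|\alpha|\le j}\|\partial^\alpha f\|$. We put $s=5$ and $\gamma=K\delta^3$, where $K\ge1$.

**Proposition.** *Let $u(X,T)$ be a Schwartz function on $\mathbb R^2$. Let $\mathbb B(t,x,y)$ be a smooth, self-adjoint, axisymmetric tensor with $|\mathbb B|\le K_0\delta^2$ and $|\partial\mathbb B|\le K_0\delta^3$. Suppose that all $\partial^\alpha z$ belong to $L^2(\mathbb R;H^1(\Omega))$, and that $v=(\partial_t+\gamma)z$ and $Z=\nabla z$ satisfy*
$$
(\partial_t+\gamma)v-\operatorname{div}\big[(\mathbb A_0+\delta u\mathbb A_1)Z+\Sigma\big]=f,\qquad \partial^\alpha\Sigma=\mathbb B\,\partial^\alpha Z+g_\alpha\quad(|\alpha|\le s). \tag{17}
$$
*Put $N=\|v\|_s+\|Z\|_s$ and $\mathcal F=\|f\|_s+\sum_\alpha\|g_\alpha\|_1$. If $K$ is large enough in terms of $u$, $K_0$ and the moduli, and $\delta$ is small enough in terms of $K$, then*
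$$\sqrt K\,\delta^3N\le\mathcal F .$$

*Proof.* Suppose instead that $\mathcal F<\sqrt K\delta^3N$. We assume $K\delta\le1$. Constants in this proof do not depend on $K$.

**Step 1: commutators and cutoffs.** Let $\zeta=(\omega,k)$ be the frequency of $e^{i(kx-\omega t)}$. A symbol $\chi(\zeta)$ has order $j$ if its derivatives of order $l$ are $O((1+|\zeta|)^{j-l})$. We identify it with its Fourier multiplier and write $\chi^\bullet=(\partial_\omega+\partial_k)\chi$.

Multiplication by $u(X,T)$ shifts $\zeta$ by $(\delta\xi+\delta^3\xi',\delta\xi)$, with a rapidly decaying weight in $(\xi,\xi')$. Taylor's formula for $\chi$ and Young's inequality give
$$
[\chi,u]=-i\delta\,u_X\chi^\bullet+\delta^2\mathcal R, \tag{18}
$$
where $\mathcal R$ is bounded from $H^{l+j-1}$ to $H^l$ in $(t,x)$, for every $l$ and uniformly in $\delta$.

We also use the Calderón–Coifman–Meyer theorem [24]: if $\chi$ has order one and $a$ is Lipschitz, then
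$$
\|[\chi,a]f\|\lesssim\|\partial a\|_{L^\infty}\|f\|. \tag{19}
$$
If $\chi$ has order zero, it follows that $\|[\chi,a]f\|_1$ obeys the same bound. In particular, commutators of such $\chi$ with the weight $m=(1+X^2)^{-1/2}$ are $O(\delta)$.

Let $\kappa>0$ be a small number, depending only on $\nu$ and fixed in Step 4. Take $\eta$ from Lemma 2 with $k_0=\kappa/8$. With $\Delta=\min(|\omega-k|,|\omega|)$, put
$$
\Gamma=\{|k|\ge\kappa/8,\ \Delta\le\eta|k|\},\qquad \Gamma'=\{|\zeta|\ge\kappa/2,\ \Delta\le\eta|k|/2\}.
$$
Choose even symbols of order zero, with values in $[0,1]$, as follows:

* $\chi_0=1$ for $|\zeta|\le\kappa$, and $\chi_0=0$ for $|\zeta|\ge2\kappa$;
* $\chi_1=1$ on $\Gamma'$, $\chi_2=1$ on the support of $\chi_1$, and both are supported in $\Gamma$;
* $\chi_3=1$ where $|\zeta|\le\kappa/4$ or $\Delta\le\eta|k|/4$, and $\chi_3$ is supported in $\{|\zeta|\le\kappa/2\}\cup\Gamma'$.

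**Step 2: a weighted energy identity.** Let $z'$ be either $\chi_0z$ or $\chi_1\partial^\alpha z$ with $|\alpha|\le s$. Define $v',Z'$ accordingly, and put $\mathbb A=\mathbb A_0+\delta u\mathbb A_1+\mathbb B$. By (17)–(19),
$$
(\partial_t+\gamma)v'-\operatorname{div}(\mathbb AZ'+g')=f',\qquad g'=\delta^2u_Xg^{(1)}+g^{(2)}, \tag{20}
$$
where $\|g^{(1)}\|_1\lesssim N$ and $\|g^{(2)}\|_1+\|f'\|\lesssim\sqrt K\delta^3N$.

Test (20) with $\Theta v'$, where $\Theta=\arctan X$. We have
$$\Theta_x=-\Theta_t=\delta m^2,\qquad \nabla v'=(\partial_t+\gamma)Z',\qquad \mathbb A_t=-\delta^2u_X\mathbb A_1+O(\delta^3).$$
Integrating by parts in $t$, also in the term with $g^{(2)}$, and dividing by $\delta$, we obtain
$$
\begin{aligned}\mathcal I&:=\int m^2\Big[\tfrac12|v'|^2+\tfrac12\mathbb AZ':Z'+v'\cdot(\mathbb AZ')\mathbf i\Big]\\&=-\delta\int\Theta u_X\Big[\tfrac12\mathbb A_1Z':Z'+g^{(1)}:(\partial_t+\gamma)Z'\Big]+O(K\delta^2N^2).\end{aligned} \tag{21}
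$$
Note that $u_X$ and its derivatives are $O(m)$.

**Step 3: frequencies in $\Gamma$.** Let $z'=\chi_1\partial^\alpha z$. Moving $\partial_t$ onto $\Theta u_Xg^{(1)}$ in (21) gives
$$\mathcal I\lesssim\delta N\|mZ'\|+K\delta^2N^2 .$$

Any field $\varphi$ with spectrum in $\Gamma$ satisfies $\|\varphi\|+\|\varphi_t\|\lesssim\|\nabla\varphi\|$. Put $\psi=\chi_2(mz')$. By (19), both $mZ'-\nabla\psi$ and $mv'-\psi_t$ have norm $O(\delta N)$. Plancherel's theorem then gives
$$
\mathcal I=\int\mathcal Q(\hat\psi)\,d\zeta+O\big(\delta N\|\nabla\psi\|+\delta^2N^2\big).
$$
Testing (20) with $m\varphi$, for $\varphi$ with spectrum in $\Gamma$, gives
$$\int(\mathbb A_0\nabla\psi:\nabla\varphi-\psi_t\cdot\varphi_t)=O(\delta N\|\nabla\varphi\|).$$
This means that $\int d(\hat\psi)^2d\zeta\lesssim\delta^2N^2$. Lemma 2 now yields $\|\nabla\psi\|^2\lesssim\delta N\|\nabla\psi\|+K\delta^2N^2$, so
$$
\|m\chi_1\partial^\alpha Z\|\lesssim\sqrt K\,\delta N,\qquad|\alpha|\le s. \tag{22}
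$$

**Step 4: long waves.** Let $z'=\chi_0z$, and put
$$
\phi=\langle z'\rangle\cdot\mathbf i,\quad e=\phi_x,\quad\bar v=(\partial_t+\gamma)\phi,\quad R=Z'-eJ,\quad\tau=\mathbb AZ'-e\,\mathbf i\otimes\mathbf i,
$$
$$
\Lambda=\|m(\bar v+e)\|+\|me_t\| .
$$
We write $\varrho$ for any field with $\|m\varrho\|\le C_\nu\kappa\Lambda+C_\kappa\delta N$, where $C_\nu$ depends only on $\nu$.

If $h$ has spectrum in $|\zeta|\le2\kappa$ and a smooth symbol $\chi$ is $O(\kappa)$ on $|\zeta|\le3\kappa$, then (19) gives $\|m\chi h\|\le O(\kappa)\|mh\|+C_\kappa\delta\|h\|$. Since $\bar v_x=e_t+\gamma e$, it follows that
$$
e_t+e_x=\varrho,\qquad\bar v_x=e_t+\varrho, \tag{23}
$$
and that the second derivatives of $e$ are of type $\varrho$.

Test the Fourier transform of (20) with fields of zero mean on $S$. For small $\kappa$, the form $a_k-\omega^2(\cdot,\cdot)$ is coercive on these fields, by (4) and Poincaré's inequality. The terms containing $\mathbb A-\mathbb A_0$, $g'$, $f'$ or $\gamma$ are $O(\delta N)$. So the transform of $z'-\phi\mathbf i$ is a smooth $H^1(S)$-valued symbol times $\hat e$, plus an error of norm $O(\delta N)$. Up to $O(|\zeta|^2)$, this symbol is given by (8). Consequently,
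$$
R=\nu e_x(\mathbf i\otimes y-y\otimes\mathbf i)+\varrho,\quad R_t=\varrho,\quad v'-\bar v\mathbf i=-\nu e_ty+\varrho,\quad\tau=\varrho,\quad\tau_x=\varrho. \tag{24}
$$
For the last two relations we used $\tau=\mathbb A_0R+(\mathbb A-\mathbb A_0)Z'$ and the fact that $\mathbb A_0$ annihilates skew matrices.

By (3), $\mathbb A_1Z':Z'=\mathbb A_1R:(2eJ+R)$. Hence (21) and (24) give
$$
\mathcal I\lesssim\delta N\Lambda+K\delta^2N^2. \tag{25}
$$

To bound $\mathcal I$ from below, we average (20) against $\mathbf i$ and against $y$:
$$
\bar v_t=e_x+\varrho,\qquad\langle\tau_{22}+\tau_{33}\rangle=-\partial_t\langle y\cdot v'\rangle+\partial_x\langle y\cdot\tau\mathbf i\rangle+O_{L^2}(\delta^2N). \tag{26}
$$
Write $\simeq$ for equality after integration against $m^2\,dx\,dt$, up to an error $C_\nu\kappa\Lambda^2+C_\kappa(\delta N\Lambda+\delta^2N^2)$. Using (3), (24), $\langle R_{11}\rangle=0$ and $\langle|y|^2\rangle=\frac12$, we find
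$$
\langle|v'|^2\rangle\simeq\bar v^2+\tfrac{\nu^2}2e_t^2,\qquad
\langle\mathbb AZ':Z'\rangle\simeq e^2+\langle\mathbb A_0R:R\rangle,\qquad
\langle v'\cdot(\mathbb AZ')\mathbf i\rangle\simeq\bar ve+\bar v\langle\tau_{11}\rangle .
$$
Next, $\tau_{11}=\tau:J+\nu(\tau_{22}+\tau_{33})$. By (3),
$$\langle\tau:J\rangle=\delta u\langle\mathbb A_1R:J\rangle+\langle\mathbb BZ':J\rangle,$$
so $\bar v\langle\tau:J\rangle\simeq0$. We insert (26) and integrate by parts, using $|\partial m^2|\lesssim\delta m^2$. With (23) and (24), this gives
$$
\bar v\langle\tau_{11}\rangle\simeq\nu\bar v_t\langle y\cdot v'\rangle-\nu\bar v_x\langle y\cdot\tau\mathbf i\rangle\simeq-\tfrac{\nu^2}2e_xe_t\simeq\tfrac{\nu^2}2e_t^2 .
$$
Adding these relations and dropping $\langle\mathbb A_0R:R\rangle\ge0$, we get
$$
\frac{\mathcal I}\pi\ge\int m^2\Big[\tfrac12(\bar v+e)^2+\tfrac{3\nu^2}4e_t^2\Big]dx\,dt-C_\nu\kappa\Lambda^2-C_\kappa(\delta N\Lambda+\delta^2N^2).
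$$
We now fix $\kappa$ so small that the term $C_\nu\kappa\Lambda^2$ is absorbed. Then (25) gives $\Lambda\lesssim\sqrt K\delta N$, and (24) gives
$$
\|mR\|\lesssim\sqrt K\,\delta N. \tag{27}
$$

**Step 5: the multiplier.** Consider the real symbol of order $2s+1$
$$
M=\chi_3\,\omega(1+|\zeta|^2)^s+(1-\chi_3)\operatorname{sign}(\omega)\,|\omega-k|^{2s+1}.
$$
On the support of $1-\chi_3$, both $|\omega|$ and $|\omega-k|$ are comparable to $1+|\zeta|$. Thus $M$ is smooth, and $\omega M$ is comparable to $\omega^2(1+|\zeta|^2)^s$.

Functions of $\omega-k$ are annihilated by $\partial_\omega+\partial_k$, so $M^\bullet$ vanishes outside the support of $\chi_3$. We can therefore write $M^\bullet=M_0+M_1$, with $M_0$ supported in $|\zeta|\le\kappa$ and $M_1$ supported in $\Gamma'$.

Take the imaginary part of the $L^2$ product of (17) with $Mz$. The term with $\mathbb A_0$ drops out, and $\operatorname{Im}(\gamma-i\omega)^2=-2\gamma\omega$. Hence
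$$
\gamma\|z_t\|_s^2\lesssim\delta\big|([M,u]\mathbb A_1Z,Z)\big|+\big|\operatorname{Im}(\Sigma,MZ)\big|+\mathcal FN. \tag{28}
$$
Put $w_s=\sum_{|\alpha|\le s}\zeta^{2\alpha}$ and $\widetilde M=M/w_s$, a real symbol of order one. Then
$$(\Sigma,MZ)=\sum_\alpha(\partial^\alpha\Sigma,\widetilde M\partial^\alpha Z).$$
Since $\mathbb B$ is self-adjoint, (17) and (19) bound the imaginary part by $O(\delta^3N^2+\mathcal FN)$.

By (18), the first term on the right of (28) is at most $\delta^2|(u_XM^\bullet\mathbb A_1Z,Z)|+O(\delta^3N^2)$. We treat the two parts of $M^\bullet$ separately.

For $M_1=M_1\chi_1$, we divide by $w_s$ in the same way, commute the resulting symbol of order zero with $m$, and use (22):
$$
|(u_XM_1\mathbb A_1Z,Z)|\lesssim N\Big(\sum_\alpha\|m\chi_1\partial^\alpha Z\|+\delta N\Big)\lesssim\sqrt K\delta N^2 .
$$

For $M_0=\chi_0M_0\chi_0$, we may replace both copies of $Z$ by $\chi_0Z=eJ+R$, at the cost $O(\delta N^2)$. The term quadratic in $e$ vanishes by (3). So (27) gives
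$$
|(u_XM_0\mathbb A_1Z,Z)|\lesssim N(\|mR\|+\delta N)\lesssim\sqrt K\delta N^2 .
$$

Thus (28) becomes $\|z_t\|_s^2\lesssim K^{-1/2}N^2$.

Finally, apply $\partial^\alpha$ to (17) and test with $\partial^\alpha z$. Using (4) and $\|\partial^\alpha v\|^2=\|\partial^\alpha z_t\|^2+\gamma^2\|\partial^\alpha z\|^2$, we obtain
$$
N^2\lesssim\|z_t\|_s^2+\delta N^2+\gamma^{-1}\mathcal FN\lesssim(K^{-1/2}+\delta)N^2 .
$$
Since $N>0$, this is impossible for large $K$ and small $\delta$. ∎

## 7. Comparison with the full problem

We now prove the theorem.

**The error equation.** Let $\varpi(T)$ be a smooth cutoff, supported in $(-1,T_0+1)$ and equal to $1$ on $[-\frac12,T_0+\frac12]$. Put
$$Z_a=\varpi\nabla U_a,\qquad \mathcal T(Z)=P(Z_a+Z)-P(Z_a).$$
Consider the problem
$$
w_{tt}-\operatorname{div}\big(\mathcal T(\nabla w)+g\big)=f,\qquad w=0\ \text{ for }t\le-1. \tag{29}
$$
The sources are smooth, have bounded support in $t\ge-1$, and have size $\varepsilon=\|f\|_{H^6}+\|g\|_{H^6}\lesssim\delta^7$.

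Let $E(t)$ be the sum of the $L^2(\Omega)$ norms of all derivatives of $(w_t,\nabla w)$ in $(t,x,y)$ of order at most five. Let $E_0(t)$ be the same sum for derivatives in $(t,x)$ only. We shall show that the solution exists and satisfies
$$
E(t)\lesssim\delta^{-3}\varepsilon\qquad\text{for }t\le T_0\delta^{-3}. \tag{30}
$$

The Proposition needs a solution defined for all times, so we switch off the nonlinearity after an integer time $l$. Put $\mathbb A_a=W''(Z_a)$, and replace $\mathcal T$ in (29) by
$$
\mathcal T_l(Z)=\mathbb A_aZ+\vartheta(t-l)\big(\mathcal T(Z)-\mathbb A_aZ\big),
$$
where $\vartheta$ is smooth, $\vartheta=1$ on $(-\infty,0]$ and $\vartheta=0$ on $[1,\infty)$.

**Local theory.** We use Koch's theorem [25]; see also [17]. It concerns a smooth bounded domain and a smooth stress that is a gradient in $\nabla w$ and whose derivative satisfies Gårding's inequality on $H^1$. The traction problem with smooth compatible data then has a unique smooth local solution. The solution continues as long as $\nabla w$ stays in a compact part of the range where the inequality holds and the second derivatives of $w$ stay bounded.

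Gårding's inequality holds here for small $\nabla w$, by Korn's inequality. Compatibility is automatic, because $w$ vanishes in the past. The energy estimate with weights $e^{\pm ax}$, $a\to\infty$, shows that the support of $w$ spreads with finite speed. We can therefore apply the theorem on a long piece of the rod with rounded ends that $w$ does not reach. Uniqueness preserves the symmetry.

As long as $E\le\delta^3$, we have, uniformly in $l$,
$$
E(t)\lesssim E_0(t')+\varepsilon,\qquad t'\le t\le t'+2. \tag{31}
$$
To see this, note that derivatives of $\nabla w$ up to order three are $O(E)$ pointwise. Apply $\partial^\alpha$, $|\alpha|\le5$, and test with $\partial^\alpha w_t$. Integrate by parts in $t$ in the terms containing $g$ and the commutators. Then (4) and Gronwall's lemma give (31) with $E_0(t)$ on the left.

For the remaining derivatives, regard the equation as the Neumann problem for $\operatorname{div}_y\mathbb A_0\nabla_y$ on $S$. Elliptic regularity trades each $y$-derivative for a derivative in $(t,x)$. The stress $\mathcal T_l-\mathbb A_0\nabla w$ contributes $O((\delta+E)E)$, which is absorbed. Induction on the number of $y$-derivatives gives $E\lesssim E_0+\varepsilon$, and (31) follows.

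**Continuation.** Suppose that (29) has a solution with $E\le\delta^{7/2}$ up to an integer time $l-1\le T_0\delta^{-3}$. This is true for $l=0$.

By (31), the solution of the problem with stress $\mathcal T_l$ continues up to $t=l+1$ with $E\lesssim\delta^{7/2}$. After that the problem is linear, so the solution is global. For large $t$ it has constant coefficients and no sources, and the energies of all $\partial^\alpha w$ are conserved. Hence $z=e^{-\gamma t}w$ has the integrability required by the Proposition.

The field $z$ satisfies (17), with $\varpi u$ in place of $u$, with source $e^{-\gamma t}f$, and with
$$
\mathbb B=\mathcal T_l'(\nabla w)-\mathbb A_0-\delta\varpi u\mathbb A_1,\qquad
\Sigma=e^{-\gamma t}\big[\mathcal T_l(\nabla w)-(\mathbb A_0+\delta\varpi u\mathbb A_1)\nabla w+g\big].
$$
By construction, $\mathbb A_a-\mathbb A_0-\delta\varpi u\mathbb A_1$ is $O(\delta^2)$, and its derivatives in $(t,x)$ are $O(\delta^3)$. Where the nonlinearity is present, the derivatives of $\nabla w$ up to order three are $O(\delta^3)$. So $\mathbb B$ satisfies the hypotheses, with $K_0$ independent of $l$ and $K$.

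By the chain rule, each term of $g_\alpha$ or $\partial g_\alpha$ either comes from $g$, or is an $O(\delta^3)$ factor times $e^{-\gamma t}\partial^{\beta}\nabla w$ with $|\beta|\le5$. Therefore $\mathcal F\lesssim\delta^3N+\varepsilon$, with a constant independent of $K$. We fix $K$ large and obtain from the Proposition that
$$N\lesssim\delta^{-3}\varepsilon .$$

For $t\le l$ the factor $e^{\gamma t}$ is bounded. Each interval $[t-1,t]$ therefore contains a time $t'$ with $E_0(t')\lesssim\delta^{-3}\varepsilon$. By (31),
$$E(t)\lesssim\delta^{-3}\varepsilon\lesssim\delta^4\qquad\text{for }t\le l,$$
with constants independent of $l$. For small $\delta$ this is less than $\delta^{7/2}$. Since $\mathcal T_l=\mathcal T$ for $t\le l$, the induction continues, and (30) is proved.

**Conclusion of the proof.** Let $\vartheta_0(t)$ be smooth, equal to $0$ for $t\le-\frac34$ and to $1$ for $t\ge-\frac14$.

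For (a), take $(f,g)=\vartheta_0\varpi(f_a,g_a)$. By (13), $\varepsilon\lesssim\delta^9$, and $U=U_a+w$ solves (1) for $0\le t\le T_0\delta^{-3}$. Estimate (30) and Sobolev's inequality give (15).

For (b), note that the $\phi_j$ vanish and $\theta=1$ in the stated region, and that $0\le Y\le T_0$ there. By (9) and (14), the axial strain of $U_a$ is $\frac12\delta^5h_2'(Y)+O(\delta^6)$. Now apply (15).

For (c), put $\tilde w=U-U_a$. For $t\le0$ the field $w=\vartheta_0\tilde w$ solves (29) with
$$
f=\vartheta_0f_a+2\vartheta_0'\tilde w_t+\vartheta_0''\tilde w,\qquad g=\vartheta_0\big(\mathcal T(\nabla\tilde w)+g_a\big)-\mathcal T(\vartheta_0\nabla\tilde w).
$$
These sources equal $(f_a,g_a)$ near $t=0$, and we continue them by $\varpi(f_a,g_a)$. Then $\varepsilon\lesssim\delta^7$, so (30) and uniqueness give the claim. ∎

## 8. Conclusions

We have shown that the Gardner equation describes exact solutions of nonlinear elasticity in a circular rod when quadratic and cubic nonlinearities balance. The description holds over any fixed interval of the Gardner time, so it covers the propagation and interaction of table-top solitons. The higher approximations are accurate enough to detect a reflected wave, whose leading term is explicit.

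The theorem concerns localised, well-prepared, axisymmetric motions. It does not address flexural perturbations or the existence of exactly steady solitary waves. The threshold $\delta_0$ is not explicit, so the theorem does not certify the particular parameter values simulated in [1].

## Appendix A. Coefficients

Take $\mathcal E=\operatorname{diag}(a,a',a')$, with $a=e+e^2/2$ and $a'=-\nu a+r$. Then
$$
W=\tfrac12a^2+2(\lambda+\mu)r^2+p_3a^3+2p_2a^2r+p_4a^4+\dots,
$$
where the omitted terms are $O(a^5)$ for $r=O(a^2)$, and
$$
\begin{aligned}
p_2&=A\nu^2+B(1-2\nu+6\nu^2)+C(1-2\nu)^2,\\
3p_3&=A(1-2\nu^3)+3B(1-2\nu)(1+2\nu^2)+C(1-2\nu)^3,\\
p_4&=D(1-2\nu)(1-2\nu^3)+F(1-2\nu)^2(1+2\nu^2)+G(1+2\nu^2)^2+H(1-2\nu)^4 .
\end{aligned}
$$
The transverse stress vanishes when $r=-p_2a^2/(2(\lambda+\mu))+O(a^3)$. Differentiating the resulting energy with respect to $e$, we obtain
$$
\beta_1=-\tfrac32-3p_3,\qquad \beta_2=-\tfrac12-6p_3-4p_4+4(1+\nu)(1-2\nu)p_2^2 .
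$$
These are the coefficients of [1] in compact form. Condition (2) can be met by a choice of $A$, and $\beta_2$ can be given either sign by a choice of $H$.

The gradient of the uniaxial state is $eJ+e^2J'+\dots$, with $J'_{11}=0$. Since $\mathbb A_0J:J'=J'_{11}=0$, comparison of the cubic terms of the energy gives $W'''(0)[J,J,J]=-2\beta_1$. This proves the second identity in (3).
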